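\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Small values of $q$-Gaussian chaos]
{Small values of $q$-Gaussian chaos,\\
with applications to the laws of multiple integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $q\in(-1,1)$, a non-zero element of a finite $q$-Gaussian chaos has an integrable logarithm and obeys a dimension-free distributional inequality. Consequently, the laws of non-constant self-adjoint multiple $q$-Wiener integrals have no atoms, and neither do their non-degenerate limits.
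\end{abstract}

\maketitle

\section{Introduction}

This paper deals with finite sums of multiple integrals with respect to the $q$-Brownian motion,
\begin{equation}\label{eq:X}
X=\sum_{k=0}^n W(\xi_k),\qquad \xi_k\in H_\bC^{\otimes k}.
\end{equation}
Here $-1<q<1$ is fixed, $H$ is a real Hilbert space, and $W(\xi)$ is the Wick product in the $q$-Gaussian von Neumann algebra $\Gamma(H)$, see \cite{BKS}. In the stochastic interpretation \cite{DM}, $H=L^2(\bR_+)$. We denote the set of operators \eqref{eq:X} by $\cC_n(H)$ and the trace on $\Gamma(H)$ by $\tau$. We put
\[
\|X\|_2=\tau(X^*X)^{1/2},\qquad \det X=\exp\tau(\log|X|).
\]
The second quantity is the Fuglede--Kadison determinant. It is zero whenever $X$ has a kernel. The \emph{law} $\mu_X$ of a self-adjoint $X$ is its spectral measure with respect to $\tau$.

\subsection{Some background}
The value $q=1$ corresponds to the classical Wiener chaos. There, a non-constant real $X$ has an absolutely continuous law by Shigekawa's theorem \cite{Sh}, and the Carbery--Wright inequality \cite{CW} bounds the probability that $X$ is small, uniformly in $H$. At $q=-1$ the generators are Clifford symmetries and atoms do occur. One would like to know what happens in between.

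In the free case $q=0$, Nourdin and Peccati \cite{NP} asked whether the law of a multiple integral can have atoms, and Mai \cite{Mai} proved that it cannot. For polynomials in \emph{finitely many} variables more is known. Their laws have no atoms if the variables are free semicircular \cite{SS}, or if they have finite free Fisher information \cite{MSW}. Under the latter assumption the distribution functions are H\"older continuous \cite{BM}. Miyagawa and Speicher \cite{MS} showed that finitely many $q$-Gaussian variables have finite free Fisher information for every $q\in(-1,1)$.

These arguments rest on the free difference quotients, and for $q\ne0$ they do not pass to infinitely many variables. The bounds of \cite{MS} grow with the dimension. Worse, the difference quotients need not exist. If $s_0,s_1,\dots$ are the generators, then
\[
\sum_{j\ge1}\lambda_j\,(s_js_0s_j-qs_0)
\]
belongs to $\cC_3(H)$ for each $\lambda\in\ell^2$, while its formal difference quotient in $s_0$ contains the term $-q(\sum\lambda_j)\,1\otimes1$. Nor can one identify the algebra with the free one: for infinite-dimensional $H$ and $q\neq0$, the two are not isomorphic \cite{Ca}. As far as we know, the question of atoms has remained open for every $0<|q|<1$.

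\subsection{The distributional inequality and the logarithmic integrability}
Our first theorem says that an element of the chaos cannot be small on a projection of a given trace unless its norm is small.

\begin{theorem}\label{thm:distr}
For each $n\ge0$ and $\alpha>0$ there is a constant $C=C(q,n,\alpha)$ such that, for every $H$, every $X\in\cC_n(H)$, and every projection $p\in\Gamma(H)$ with $\tau(p)\ge\alpha$,
\[
\|X\|_2\le C\,\|Xp\|_2 .
\]
\end{theorem}

In particular, $\tau\bigl(\one_{[0,\e]}(|X|)\bigr)\to0$ as $\e\to0$, uniformly over all $H$ and all $X\in\cC_n(H)$ with $\|X\|_2=1$.

The second theorem gives a rate for each individual $X$. For $\xi\in H_\bC^{\otimes n}$, put
\[
\|\xi\|_\vee=\sup\bigl\{|\langle\xi,h_1\otimes\dots\otimes h_n\rangle_0|\colon h_a\in H,\ \|h_a\|=1\bigr\},
\]
where $\langle\cdot,\cdot\rangle_0$ is the usual inner product of tensors. This number is positive unless $\xi=0$.

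\begin{theorem}\label{thm:det}
There is $c=c(q,n)>0$ such that every $X$ of the form \eqref{eq:X} satisfies
\[
\det X\ge c\,\|\xi_n\|_\vee .
\]
Hence every non-zero $X\in\cC_n(H)$ has trivial kernel, and $\tau\bigl(\bigl|\log|X|\bigr|\bigr)<\infty$.
\end{theorem}

Note that the lower bound involves neither $H$ nor $\xi_0,\dots,\xi_{n-1}$.

\subsection{The laws of multiple integrals}
The next theorem settles the question of atoms, for the integrals themselves and for their limits.

\begin{theorem}\label{thm:laws}
Let $\mu$ be the law of a self-adjoint element of $\cC_n(H)$ or, more generally, a probability measure that is a weak limit of such laws with $n$ fixed. Suppose that $\mu$ is not a point mass. Then $\mu$ has compact support and
\[
\inf_{t\in\bC}\int\log|x-t|\,{\rm d}\mu(x)>-\infty .
\]
In particular, $\mu$ has no atoms, its logarithmic energy is finite, and $\mu(I)\le C_\mu/\log(1/|I|)$ for all intervals $I$ of length $|I|\le\frac12$.
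\end{theorem}

Thus the free entropy of $\mu$ is finite, and convergence in law to a non-degenerate limit within $\cC_n$ is always uniform convergence of distribution functions.

Limits of chaos have been studied before. Deya, Noreddine and Nourdin \cite{DNN} proved a fourth moment theorem in which integrals of order $n$ converge to a $q^{n^2}$-Gaussian variable. Herry, Malicet and Poly \cite{HMP} showed that limits of classical Gaussian polynomials of bounded degree lie in a finite Wiener chaos. Proposition~\ref{prop:limit} below is a counterpart of their result: every limit lies in a finite chaos built on variables with commutation parameters $q^{dd'}$, where $d,d'\ge1$ are integers. We will prove Theorem~\ref{thm:det} for this wider class, and deduce Theorem~\ref{thm:distr} by compactness.

For this reason, we obtain no explicit value for the constant in Theorem~\ref{thm:distr}. We also do not prove absolute continuity of the laws, or the full analogue of the Carbery--Wright inequality.

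\begin{question}
Can one take $C(q,n,\alpha)=A\alpha^{-A}$ with $A=A(q,n)$? Is it at least true that $\det X\ge c(q,n)\|X\|_2$?
\end{question}

\section{Proof of the logarithmic integrability}

\subsection{List of notation}\mbox{}

\smallskip
$K=\bigoplus_{d\ge1}K_d$ is a \emph{graded} real Hilbert space.

\smallskip
$(e_i)$ is an orthonormal basis of $K$ with $e_i\in K_{d_i}$. We call $e_i$ a \emph{letter} of \emph{weight} $d_i$, and put $q_{ij}=q^{d_id_j}$. Note that $|q_{ij}|\le|q|$.

\smallskip
$e_w=e_{w_1}\cdots e_{w_k}$ is a \emph{word} of \emph{length} $k$. We omit the tensor signs in words, and $\Om$ is the empty word.

\smallskip
$\ell_ie_w=e_ie_w$ and $r_ie_w=e_we_i$ are the left and right creation operators.

\smallskip
$\cF(K)$ is the Fock space, that is, the completion of the complex span of the words in the inner product determined by
\begin{equation}\label{eq:rel}
\|\Om\|=1,\qquad \ell_i^*\Om=0,\qquad \ell_i^*\ell_j=\delta_{ij}+q_{ij}\ell_j\ell_i^* .
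\end{equation}
Thus $\ell_i^*$ deletes an occurrence of $e_i$, in all possible ways, with a factor $q_{ij}$ for each letter $e_j$ to the left of it. Inner products are linear in the first variable.

\smallskip
$J$ is the antilinear map that reverses each word.

\smallskip
$s_i=\ell_i+\ell_i^*$ and $t_i=r_i+r_i^*$.

\smallskip
$\Gamma(K)$ is the von Neumann algebra generated by the $s_i$, and $\tau(X)=\langle X\Om,\Om\rangle$.

\smallskip
$\cC_n(K)$ is the set of $X\in\Gamma(K)$ such that $X\Om$ lies in the closed span of the words of length at most $n$.

\smallskip
The setting of the introduction is the case $K=K_1=H$. There, $W(\xi)$ is the element of $\Gamma(H)$ with $W(\xi)\Om=\xi$.

\subsection{The result}
We will prove the following graded version of Theorem~\ref{thm:det}.

\begin{theorem}\label{thm:graded}
Let $X\in\cC_n(K)$, and let $\sum_w\xi_we_w$ be the component of $X\Om$ of length $n$. Then
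\[
\det X\ge c(q,n)\,\sup_w|\xi_w|,\qquad c(q,n)>0 .
\]
\end{theorem}

To deduce Theorem~\ref{thm:det}, take unit vectors $h_1,\dots,h_n\in H$, and choose the basis so that at most $n$ letters span a space containing them. By the Cauchy--Schwarz inequality,
\[
|\langle\xi_n,h_1\otimes\dots\otimes h_n\rangle_0|\le n^{n/2}\sup_w|\xi_w| .
\]
The last assertion of Theorem~\ref{thm:det} follows by taking the largest $n$ with $\xi_n\ne0$.

\subsection{The basic tools}

\subsubsection{Fock spaces}\label{sss:fock}
We use the following facts from Bo\.zejko and Speicher \cite{BS}; see also \cite{BKS}. The inner product \eqref{eq:rel} is positive definite, and words of different lengths are orthogonal. On tensors of length $k$, the norm is equivalent to the usual one, with constants depending only on $q$ and $k$. We have $\|\ell_i\|=\|r_i\|\le(1-|q|)^{-1/2}$. The vector $\Om$ is cyclic and separating for $\Gamma(K)$, and $\tau$ is a trace. The map $J$ is antiunitary, $JX\Om=X^*\Om$, and the operators $t_i=Js_iJ$ commute with $\Gamma(K)$.

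An inclusion $K\subset K'$ of graded spaces induces compatible inclusions of the Fock spaces and of the tracial algebras. If $U$ is an orthogonal map of $K$ that preserves the grading, then $\cF(U)=\bigoplus_kU^{\otimes k}$ is unitary. Conjugation by $\cF(U)$ is a trace-preserving automorphism of $\Gamma(K)$.

\subsubsection{Subharmonicity {\rm(Brown \cite{Br})}}\label{sss:sub}
\emph{If $Y(z)$ is a polynomial in $z\in\bC$ with coefficients in a tracial von Neumann algebra, and $\e>0$, then the function $u(z)=\tau\log(\e^2+Y(z)^*Y(z))$ is subharmonic.} Indeed,
\[
\partial\bar\partial u=\e^2\,\tau\bigl((\e^2+Y^*Y)^{-1}\,Y'^{\,*}\,(\e^2+YY^*)^{-1}\,Y'\bigr)\ge0 .
\]

\subsubsection{Polynomials in finitely many letters}

\begin{lemma}\label{lem:poly}
Let $\dim K=m<\infty$, and let $P$ be a polynomial of degree $n$ in $m$ non-commuting variables. Suppose that all its coefficients have modulus at most $L$, and that one of the coefficients of degree $n$ has modulus $1$. Then $X=P(s_1,\dots,s_m)$ satisfies
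\[
\tau\bigl(\one_{[0,\e]}(|X|)\bigr)\le C\e^c,\qquad \e>0,
\]
where $C,c>0$ depend only on $q,m,n,L$. In particular, $\det X\ge e^{-C/c}$.
\end{lemma}

When all the weights equal $1$, an estimate of this kind follows from \cite{MS} and \cite{BM}. We need arbitrary weights, and give a direct proof in Appendix~\ref{app:poly}.

\subsection{A circle of automorphisms}
We start the proof of Theorem~\ref{thm:graded}. We will move $X$ along a circle of operators with the same distribution, in such a way that the extreme Fourier coefficient involves only finitely many letters. Bounding a logarithmic mean by the extreme coefficient is the device known from Herman's work on Lyapunov exponents \cite{He}.

The case $n=0$ is trivial, so let $n\ge1$. Fix a word $v$ of length $n$ with $\xi_v\ne0$, and let $I$ be the set of indices that occur in $v$. For each $i\in I$, adjoin to $K$ a new letter $e_{i'}$ of weight $d_i$. Call the enlarged space $K'$. Let $U_\theta$ rotate each of the planes $\operatorname{span}(e_i,e_{i'})$, $i\in I$, by the angle $\theta$, and fix all other letters. Then
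\[
U_\theta e_i=e^{{\rm i}\theta}f_i+e^{-{\rm i}\theta}\bar f_i,\qquad f_i=\tfrac12(e_i-{\rm i}e_{i'}),\qquad i\in I .
\]

Put $X^\theta=\cF(U_\theta)X\cF(U_\theta)^*\in\Gamma(K')$. The vector $X^\theta\Om=\cF(U_\theta)X\Om$ is a trigonometric polynomial in $\theta$ of degree at most $n$. The weak integrals
\[
X_k=\frac1{2\pi}\int_0^{2\pi}X^\theta e^{-{\rm i}k\theta}\,{\rm d}\theta
\]
belong to $\Gamma(K')$. Since $\Om$ is separating, we get
\[
X^\theta=\sum_{k=-n}^nX_ke^{{\rm i}k\theta}.
\]

\subsection{The top coefficient}
A word contributes to the frequency $n$ only if it has length $n$ and all its indices are in $I$. Therefore,
\[
X_n\Om=\sum_{w\in I^n}\xi_w\,f_{w_1}\cdots f_{w_n}.
\]
Put $c_i=\frac12(s_i-{\rm i}s_{i'})$. This operator is the sum of left multiplication by $f_i$ and of $\frac12(\ell_i^*-{\rm i}\ell_{i'}^*)$. The second summand kills every product of the vectors $f_j$. Indeed, it kills each $f_j$, and the letters $e_i$ and $e_{i'}$ have the same commutation parameters. Hence $c_{w_1}\cdots c_{w_n}\Om=f_{w_1}\cdots f_{w_n}$, and
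\[
X_n=\sum_{w\in I^n}\xi_w\,c_{w_1}\cdots c_{w_n}.
\]
This is a homogeneous polynomial of degree $n$ in at most $2n$ generators. The largest modulus of its coefficients is at least $2^{-n}|\xi_v|$. We divide by this largest modulus and apply Lemma~\ref{lem:poly} with $L=1$. This gives
\begin{equation}\label{eq:top}
\det X_n\ge c(q,n)\,|\xi_v| .
\end{equation}

\subsection{End of the proof of Theorem~\ref{thm:graded}}
Let $Y(z)=\sum_{k=-n}^nX_kz^{n-k}$. Then $Y(0)=X_n$ and $Y(e^{-{\rm i}\theta})=e^{-{\rm i}n\theta}X^\theta$. So, for $|z|=1$, the operator $|Y(z)|$ has the same law as $|X|$. By~\ref{sss:sub},
\[
\tau\log(\e^2+|X_n|^2)\le\tau\log(\e^2+|X|^2).
\]
Letting $\e\downarrow0$, we obtain $\det X\ge\det X_n$. It remains to use \eqref{eq:top}. \hfill$\Box$

\section{Proof of Theorems~\ref{thm:distr} and~\ref{thm:laws}}

Let $H_j$, $j\ge1$, be real Hilbert spaces, and let $\omega$ be a free ultrafilter on the positive integers. Let $M$ be the tracial ultraproduct of the algebras $\Gamma(H_j)$. Bo\.zejko's inequality \cite{Bo99} states that
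\begin{equation}\label{eq:boz}
\|W(\xi)\|\le C(q)\,(k+1)\,\|\xi\|
\end{equation}
for tensors $\xi$ of length $k$, with the Fock norm on the right. Hence a sequence $X_j\in\cC_n(H_j)$ with $\sup_j\|X_j\|_2<\infty$ defines an element $(X_j)_\omega$ of $M$. Both theorems follow from a description of such elements.

\begin{proposition}\label{prop:limit}
There are a graded space $K$ and a trace-preserving embedding $\pi\colon\Gamma(K)\to M$ such that every element $(X_j)_\omega$ as above belongs to $\pi(\cC_n(K))$.
\end{proposition}

The letters of $K$ will be the vectors orthogonal to all products. This imitates the use of primitive elements in self-adjoint Hopf algebras, as in Zelevinsky \cite{Ze}.

\subsection{Splitting of tensors}
In this subsection $K=K_1=H$, and $\cF_k$ is the space of tensors of length $k$ with the Fock norm. By~\ref{sss:fock}, the concatenation map
\[
\mathsf m\colon\cF_i\otimes\cF_{k-i}\to\cF_k
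\]
is bounded on the Hilbert tensor product, by a constant depending only on $q$ and $k$. Denote its adjoint by $\Delta_i$. Iterating the formula for the annihilation operators, we get
\[
\Delta_i(h_1\cdots h_k)=\sum_{|A|=i}q^{\iota(A)}\,h_A\otimes h_{A^c}.
\]
Here $A\subset\{1,\dots,k\}$, $h_A$ is the corresponding subword, and $\iota(A)$ is the number of pairs $b<a$ with $a\in A$ and $b\notin A$. We set $0^0=1$. It follows that $\Delta=\sum_i\Delta_i$ is multiplicative for a twisted product of homogeneous tensors:
\begin{equation}\label{eq:bialg}
\Delta(\xi\zeta)=\Delta(\xi)\Delta(\zeta),\qquad
(a\otimes b)(c\otimes d)=q^{|b||c|}\,ac\otimes bd,
\end{equation}
where $|b|$ is the length of $b$.

Write $\ell(\xi)\zeta=\xi\zeta$. The Wick formula \cite[Proposition~2.7]{BKS} reads
\[
W(h_1\cdots h_k)=\sum_Aq^{\iota(A)}\,\ell(h_A)\,\ell(Jh_{A^c})^* .
\]
Equivalently, for $\xi\in\cF_k$ and $\zeta\in\cF_l$,
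\begin{equation}\label{eq:wick}
W(\xi)\zeta=\sum_{i=0}^{\min(k,l)}\mathsf m\bigl(\Delta_{k-i}\xi\frown\Delta_i\zeta\bigr),
\end{equation}
where $(a\otimes b)\frown(c\otimes d)=\langle c,Jb\rangle\,a\otimes d$.

We view an element $x$ of a Hilbert tensor product of two spaces as a Hilbert--Schmidt matrix, and denote its operator norm by $\|x\|_\op$. Then
\begin{equation}\label{eq:op}
\|x\frown y\|\le\|x\|_\op\|y\|,\qquad
\|\Delta_i\xi\|_\op=\sup|\langle\xi,uv\rangle| ,
\end{equation}
where the supremum is over unit vectors $u\in\cF_i$ and $v\in\cF_{k-i}$.

\subsection{Primitive vectors}
Let $\cH_k$ be the Hilbert space ultraproduct of the spaces $\cF_k(H_j)$. Put $\cH=\bigoplus_{k\ge0}\cH_k$, with $\cH_0=\bC\Om$. Concatenation, the map $J$, and the operators $\ell(\xi)$ and $\ell(\xi)^*$ act on the spaces $\cH_k$ term by term. By \eqref{eq:boz}, we also get linear maps $W\colon\cH_k\to M$. Together they extend to an isometry $W\colon\cH\to L^2(M)$.

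For $k\ge1$, let $\cP_k$ be the orthogonal complement in $\cH_k$ of all the products $uv$ with $u\in\cH_i$, $v\in\cH_{k-i}$, $0<i<k$. If $\eta=(\eta_j)_\omega\in\cP_k$, then
\begin{equation}\label{eq:prim}
\lim_\omega\|\Delta_i\eta_j\|_\op=0,\qquad 0<i<k .
\end{equation}
Otherwise, \eqref{eq:op} would supply unit vectors $u_j,v_j$ with $\lim_\omega\langle\eta_j,u_jv_j\rangle\ne0$.

\begin{lemma}\label{lem:prim}
Let $\eta\in\cP_k$ and $\eta'\in\cP_{k'}$. Then, on each space $\cH_l$,
\begin{equation}\label{eq:primrel}
\ell(\eta)^*\ell(\eta')=\langle\eta',\eta\rangle+q^{kk'}\ell(\eta')\ell(\eta)^* .
\end{equation}
Moreover, for $\zeta\in\cH_l$,
\begin{equation}\label{eq:primwick}
W(\eta)W(\zeta)=W\bigl(\ell(\eta)\zeta+\ell(J\eta)^*\zeta\bigr).
\end{equation}\end{lemma}

\noindent\emph{Proof:}
Apply \eqref{eq:wick} to representatives of $\eta$ and $\zeta$. By \eqref{eq:op} and \eqref{eq:prim}, the terms with $0<i<k$ tend to zero along $\omega$. The terms $i=0$ and $i=k$ give $\ell(\eta)\zeta$ and $\ell(J\eta)^*\zeta$. This proves \eqref{eq:primwick}.

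Now let $\zeta'\in\cH_l$ and $\zeta\in\cH_{l+k'-k}$. We work with representatives and omit the index $j$. We have
\[
\langle\eta'\zeta',\eta\zeta\rangle=\langle\Delta_k(\eta'\zeta'),\eta\otimes\zeta\rangle .
\]
Expand the right-hand side by \eqref{eq:bialg}, and use once more that $\Delta$ is adjoint to concatenation. We get
\begin{equation}\label{eq:four}
\langle\eta'\zeta',\eta\zeta\rangle
=\sum_{i=0}^{\min(k,k')}q^{(k-i)(k'-i)}
\sum_{x,y,u,v}a_{xy}\,b_{uv}\,\overline{c_{xu}}\,\overline{d_{yv}} .
\end{equation}
Here $a,b,c,d$ are the matrices, in orthonormal bases, of
\[
\Delta_i\eta',\qquad\Delta_{k-i}\zeta',\qquad\Delta_i\eta,\qquad\Delta_{k'-i}\zeta ,
\]
and a term is absent if one of the required lengths is negative.

The inner sum is the trace of a product of four matrices with bounded Hilbert--Schmidt norms. It is therefore $O(\min\{\|a\|_\op,\|c\|_\op\})$. By \eqref{eq:prim}, it tends to zero if $0<i<k$ or $0<i<k'$.

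At most two terms of \eqref{eq:four} remain. The term $i=0$ equals $q^{kk'}\langle\ell(\eta)^*\zeta',\ell(\eta')^*\zeta\rangle$. The term $i=k=k'$ equals $\langle\eta',\eta\rangle\langle\zeta',\zeta\rangle$. This proves \eqref{eq:primrel}. \hfill$\Box$

\subsection{Proof of Proposition~\ref{prop:limit}}
The antiunitary involution $J$ maps products to products, so it preserves $\cP_d$. Put
\[
K_d=\{\eta\in\cP_d\colon J\eta=\eta\},\qquad K=\bigoplus_{d\ge1}K_d .
\]
Then $K_d$ is a real Hilbert space whose complexification is $\cP_d$. Choose a basis of letters $(e_i)$ in $K$. The operators $W(e_i)\in M$ are self-adjoint.

Let $V$ send each word in $\cF(K)$ to the product of the same letters in $\cH$. We have $\ell(e_i)^*\Om=0$, and \eqref{eq:primrel} is the commutation relation in \eqref{eq:rel}. Hence $V$ preserves inner products and extends to an isometry.

This isometry is onto. Indeed, $\cH_k$ is the sum of $\cP_k$ and of the closed span of products of vectors of lower degree. Since concatenation is bounded, induction on $k$ shows that $\cH_k$ is the closed span of the words of total weight $k$. Note that these words have length at most $k$.

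So $V$ is unitary. It intertwines $\ell_i$ with $\ell(e_i)$, and hence $\ell_i^*$ with $\ell(e_i)^*$. By \eqref{eq:primwick}, for every non-commutative polynomial $P$,
\begin{equation}\label{eq:inter}
P\bigl((W(e_i))_i\bigr)=W\bigl(V\,P((s_i)_i)\,\Om\bigr).
\end{equation}
Taking traces, we see that the families $(s_i)$ and $(W(e_i))$ have the same joint moments. Thus $s_i\mapsto W(e_i)$ extends to a trace-preserving isomorphism $\pi$ of $\Gamma(K)$ onto a von Neumann subalgebra $\cN\subset M$. By \eqref{eq:inter} and density, $\pi(X)=W(VX\Om)$ in $L^2(M)$ for every $X\in\Gamma(K)$. In particular, $L^2(\cN)=W(\cH)$.

Finally, $(X_j)_\omega=W(\xi)$ for some $\xi\in\cH_0\oplus\dots\oplus\cH_n$. This element of $M$ lies in $L^2(\cN)$, so it equals its conditional expectation onto $\cN$. Hence it is $\pi(X)$ for some $X\in\Gamma(K)$. The vector $X\Om=V^{-1}\xi$ involves only words of length at most $n$. \hfill$\Box$

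\subsection{End of the proof of Theorem~\ref{thm:distr}}
Suppose that the theorem fails for some $n$ and $\alpha$. Then there are $X_j\in\cC_n(H_j)$ and projections $p_j\in\Gamma(H_j)$ with
\[
\|X_j\|_2=1,\qquad\tau(p_j)\ge\alpha,\qquad\|X_jp_j\|_2\to0 .
\]
By Proposition~\ref{prop:limit}, $(X_j)_\omega=\pi(X)$ with $X\in\cC_n(K)$ and $\|X\|_2=1$. The projection $p=(p_j)_\omega$ has trace at least $\alpha$, and $\pi(X)p=0$. So the law of $|\pi(X)|$, which is also the law of $|X|$, has an atom at the origin. Thus $\det X=0$.

On the other hand, let $n'$ be the largest length of a non-zero component of $X\Om$. Theorem~\ref{thm:graded}, applied with $n'$, gives $\det X>0$. This is a contradiction. \hfill$\Box$

\subsection{End of the proof of Theorem~\ref{thm:laws}}
Let $\mu_{X_j}\to\mu$, where $X_j\in\cC_n(H_j)$ are self-adjoint. A single law corresponds to a constant sequence. By tightness, there is $A$ such that the projections $\one_{[-A,A]}(X_j)$ have trace at least $\frac12$. By Theorem~\ref{thm:distr}, the norms $\|X_j\|_2$ are bounded, and by \eqref{eq:boz}, so are the operator norms. Proposition~\ref{prop:limit} now gives a self-adjoint $X\in\cC_n(K)$ with $\mu_X=\mu$.

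Since $\mu$ is not a point mass, the top non-zero component of $X\Om$ has positive length. It does not change when $X$ is replaced by $X-t$. By Theorem~\ref{thm:graded}, there is $B<\infty$ such that
\[
\int\log|x-t|\,{\rm d}\mu(x)=\log\det(X-t)\ge-B,\qquad t\in\bC .
\]
If an interval $I$ with $|I|\le\frac12$ contains a point $t$ of the support of $\mu$, this yields
\[
\mu(I)\log(1/|I|)\le B+\log^+(2\|X\|).
\]
The remaining assertions follow at once. \hfill$\Box$

\section{Two examples}

The first example shows that the constant in Theorem~\ref{thm:distr} must blow up as $q\downarrow-1$. Let $s$ be a generator. Its law is symmetric and has no atoms, $\tau(s^2)=1$, and $\tau(s^4)=2+q$. Take $X=1+s$ and $p=\one_{(-\infty,0)}(s)$. Then $\tau(p)=\frac12$ and $\|X\|_2^2=2$, while
\[
\|Xp\|_2^2\le\tau\bigl((1-|s|)^2\bigr)\le\tau\bigl((1-s^2)^2\bigr)=1+q .
\]

The second example shows why letters of higher weight are needed. Let
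\[
\eta_N=\frac1{\sqrt N}\sum_{i=1}^Ne_ie_i,\qquad
W(\eta_N)=\frac1{\sqrt N}\sum_{i=1}^N(s_i^2-1).
\]
Here $\|W(\eta_N)\|_2^2=1+q$ and $\|\eta_N\|_\vee=N^{-1/2}$, so Theorem~\ref{thm:det} gives nothing uniform in $N$. On the other hand, $\|\Delta_1\eta_N\|_\op=(1+q)N^{-1/2}$. Hence $(\eta_N)_\omega$ is a multiple of a letter of weight $2$, and the limit law is $q^4$-Gaussian, in agreement with \cite{DNN}.

\appendix

\section{Proof of Lemma~\ref{lem:poly} on polynomials}\label{app:poly}

We use induction on the degree. The way of lowering the degree is taken from \cite{MSW} and \cite{BM}. Where those papers use conjugate variables, we approximate the projection $P_\Om$ onto $\bC\Om$ by polynomials in the right creation and annihilation operators. For this we need the following spectral gap, which goes back to Bo\.zejko \cite{Bo98}. We recall its proof in Appendix~\ref{app:gap}.

\begin{lemma}\label{lem:gap}
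Let $\dim K<\infty$ and $R=\sum_jr_jr_j^*$. Then $R\Om=0$. On $\Om^\perp$ we have $a(q)\le R\le(1-|q|)^{-1}$, where $a(q)>0$.
\end{lemma}

For $n=0$ there is nothing to prove. Let $n\ge1$ and $0<\e<1$. Below, the positive constants $C$ and $c$ depend only on $q,m,n,L$. Put
\[
p=\one_{[0,\e]}(|X|),\qquad p'=\one_{[0,\e]}(|X^*|).
\]
Then $\|Xp\|\le\e$ and $\|p'X\|\le\e$. Since $\tau$ is a trace, $\tau(p)=\tau(p')$. Call this number $\alpha$; we may assume that $\alpha>0$.

\subsection{A seminorm}
Choose $i$ so that some monomial $x_ix_{w_2}\cdots x_{w_n}$ has a coefficient of modulus $1$ in $P$. Define the operator $Q$ by
\[
Qe_w=\Bigl(\prod_aq_{iw_a}\Bigr)e_w .
\]
Words that are not permutations of each other are orthogonal, so $Q$ is a self-adjoint contraction. Direct computation on words gives
\begin{gather}
[r_i^*,s_j]=\delta_{ij}Q,\qquad r_j^*r_k=\delta_{jk}+q_{jk}r_kr_j^*,\label{eq:comm1}\\
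Qr_j=q_{ij}r_jQ,\qquad r_j^*Q=q_{ij}Qr_j^* .\label{eq:comm2}
\end{gather}

Let $\nu$ run over the occurrences of $x_i$ in the monomials of $P$. Write the corresponding monomial as $a_\nu x_ib_\nu$, with its coefficient included in $a_\nu$. Let $A_\nu$ and $B_\nu$ be the values of $a_\nu$ and $b_\nu$ at $(s_1,\dots,s_m)$. For a bounded operator $Z$ on $\cF(K)$, put
\[
\rho(Z)=\Bigl\|\sum_\nu p'A_\nu ZB_\nu p\Bigr\| .
\]
By \eqref{eq:comm1}, $\sum_\nu A_\nu QB_\nu=[r_i^*,X]$. Also, the operators $t_j$ commute with $\Gamma(K)$. Therefore,
\begin{equation}\label{eq:rho}
\rho(Q)\le C\e,\qquad
\rho(t_jZ)+\rho(Zt_j)\le C\rho(Z),\qquad
\rho(Z)\le C\|Z\| .
\end{equation}

\subsection{From $Q$ to $P_\Om$}
We show that $\rho(P_\Om)\le C\e^c$. Call an operator
\[
r_{j_1}\cdots r_{j_a}\,Q\,r^*_{j_{a+1}}\cdots r^*_{j_k},\qquad 0\le a\le k,
\]
a \emph{normal monomial} of length $k$. Let $\rho_k$ be the maximum of $\rho$ over the finitely many normal monomials of length at most $k$.

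Let $Z$ be a normal monomial of length $k$. Moving $r_j^*$ to the right by \eqref{eq:comm1} and \eqref{eq:comm2}, we get
\begin{equation}\label{eq:normal}
r_j^*Z=\theta Z'+\sum_b\theta_bZ_b,\qquad
|\theta|\le|q|,\quad\sum_b|\theta_b|\le\frac1{1-|q|}.
\end{equation}
Here $Z'$ is a normal monomial of length $k+1$, and the $Z_b$ are normal monomials of length $k-1$. The bound on $\theta$ holds because $r_j^*$ has to pass $Q$. The operator $Zr_j$ has an expansion of the same kind.

Every normal monomial of length $k+1$ has one of the forms
\[
r_jZ=t_jZ-r_j^*Z,\qquad Zr_j^*=Zt_j-Zr_j .
\]
By \eqref{eq:rho} and \eqref{eq:normal}, we obtain $\rho_{k+1}\le C\rho_k+|q|\rho_{k+1}$. Since $|q|<1$, it follows that
\[
\rho_k\le C^{k+1}\e .
\]

Now put $Z^{(k)}=\bigl(1-(1-|q|)R\bigr)^kQ$. By \eqref{eq:normal}, this is a linear combination of normal monomials of length at most $2k$, and the sum of the moduli of its coefficients is at most $C^k$. Since $P_\Om Q=P_\Om$, Lemma~\ref{lem:gap} gives $\|Z^{(k)}-P_\Om\|\le e^{-ck}$. Hence
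\[
\rho(P_\Om)\le C^{k+1}\e+Ce^{-ck}.
\]
Taking for $k$ the integer part of a small multiple of $\log(1/\e)$, we get $\rho(P_\Om)\le C\e^c$.

\subsection{Lowering the degree}
Put
\[
P_1=\frac1\alpha\sum_\nu\tau(p'A_\nu)\,b_\nu,\qquad Y=P_1(s_1,\dots,s_m).
\]
Since $|\tau(p'A_\nu)|\le\alpha\|A_\nu\|$, the coefficients of $P_1$ are bounded by $C$. The word $b_\nu$ has length $n-1$ only when $\nu$ is the first position in a monomial of degree $n$. So the coefficient of $x_{w_2}\cdots x_{w_n}$ in $P_1$ equals the coefficient of $x_ix_{w_2}\cdots x_{w_n}$ in $P$, and has modulus $1$. Thus $P_1$ satisfies the hypotheses of the lemma with degree $n-1$.

Applying the adjoint of $\sum_\nu p'A_\nu P_\Om B_\nu p$ to $\Om$, we get the vector $\alpha(Yp)^*\Om$. Therefore,
\begin{equation}\label{eq:upper}
\alpha\|Yp\|_2\le\rho(P_\Om)\le C\e^c .
\end{equation}
By the induction hypothesis, there is $\delta\ge c\alpha^C$ such that the projection $p_1=\one_{[0,\delta]}(|Y|)$ has trace at most $\alpha/2$. Then
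\[
\|Yp\|_2^2=\tau(p|Y|^2p)\ge\delta^2\,\tau\bigl(p(1-p_1)p\bigr)\ge\tfrac12\,\delta^2\alpha .
\]
Together with \eqref{eq:upper}, this gives $\alpha\le C\e^c$, with new constants. The induction is complete.

The bound for the determinant follows from
\[
\tau(\log^-|X|)=\int_0^1\tau\bigl(\one_{[0,\e]}(|X|)\bigr)\,\frac{{\rm d}\e}\e\le\frac Cc .
\]
\hfill$\Box$

\section{Proof of Lemma~\ref{lem:gap} on the spectral gap}\label{app:gap}

The argument uses a factorization due to Zagier \cite{Za}. Conjugating by $J$, we may replace $R$ by $\sum_j\ell_j\ell_j^*$. This operator kills $\Om$ and preserves the length of words.

Consider the words of length $k+1$. Let $T_a$ interchange the letters in the positions $a$ and $a+1$, and multiply the word by their commutation parameter. The operators $T_1,\dots,T_k$ satisfy the braid relations. In the usual tensor norm, $\|T_a\|_0\le|q|$. Put $U_0=1$ and $U_a=T_1\cdots T_a$. On the words of length $k+1$, our operator equals
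\[
S_k=U_0+U_1+\dots+U_k .
\]

The braid relations give $U_kT_a=T_{a+1}U_k$ for $a<k$. Hence $U_aU_k=T_1U_kU_{a-1}$ for $1\le a\le k$, and
\[
S_k(1-U_k)=(1-T_1U_k)S_{k-1}.
\]
By induction, $S_k$ is invertible, and
\[
\|S_k^{-1}\|_0\le\prod_{b\ge1}\frac{1+|q|^b}{1-|q|^{b+1}}=:\frac1{a(q)},\qquad
\|S_k\|_0\le\frac1{1-|q|}.
\]
So the moduli of the eigenvalues of $S_k$ lie between $a(q)$ and $(1-|q|)^{-1}$. The eigenvalues do not depend on the inner product, and $S_k$ is a positive operator in the Fock inner product. This proves the lemma. \hfill$\Box$

\end{document}
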